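# Packing Rotatable $d$-dimensional Cuboids Into Bins with Approximation Ratio $(3/2)^{d/2+o(d)}$

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of packing $d$-dimensional cuboids into the fewest unit cubes when items may be rotated orthogonally. For large $d$, the best published asymptotic approximation ratio is about $1.691^{d}$ (Sharma, 2020), and it comes from harmonic rounding. We give an algorithm with ratio $(3/2)^{d/2+o(d)}\approx 1.225^{d}$ that runs in $O(n\log n)$ time for fixed $d$. This is, up to lower-order factors, the square root of a barrier that applies to every algorithm that rounds sides to lengths chosen in advance. The algorithm itself is simple. Its analysis constructs packings from zero-error codes. We obtain the same bound for multiple-choice bin packing, for the absolute approximation ratio, and for geometric knapsack, all with rotations. Finally, we show that the lower bound given by weighting functions can be exponentially far from the optimum, so no analysis based on it alone can give a subexponential ratio.

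## 1 Introduction

Packing boxes into containers is a basic problem of combinatorial optimization, and in many of its applications the boxes may be turned. This paper asks how well such packings can be approximated as the dimension grows.

An *item* is a $d$-dimensional cuboid whose sides lie in $(0,1]$, and a *bin* is a unit cube. In $d$-dimensional bin packing ($d$BP) with rotations, each item may take any of its $d!$ axis-parallel orientations. The items must be placed without overlap in as few bins as possible. We write $\operatorname{opt}(I)$ for the optimum on a set $I$ of items. As usual, $d$ is a constant. The asymptotic approximation ratio (AAR) of an algorithm $\mathcal A$ is

$$\limsup_{m\to\infty}\ \sup_{I:\ \operatorname{opt}(I)=m}\ \frac{\mathcal A(I)}{\operatorname{opt}(I)}.$$

For general $d$, the best published algorithms build on the harmonic algorithm of Lee and Lee [12], and lose a factor $T_\infty\approx1.691$ in each dimension but one. Caprara [4] obtained AAR arbitrarily close to $T_\infty^{d-1}$ without rotations. Sharma [14] obtained the same ratio with rotations. In that work, rotations are a difficulty to be handled. We show that they can be used to get an exponentially smaller ratio.

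### 1.1 Prior Work

For $d=2$, Bansal and Khan [3] achieved AAR $1.406$, using the rounding framework of Bansal, Caprara and Sviridenko [1]. Without rotations, an asymptotic approximation scheme is ruled out already in the plane, unless P = NP [2]. For $d=3$, Kar, Khan and Rau [11] obtained AAR $3T_\infty/2+\varepsilon\approx2.54$ without rotations, and absolute ratio $5$ with them.

Much less is known in higher dimensions, and improving on Caprara's bound is among the open problems in the survey [5]. Ray and Sandeep [13] proved hardness within $d^{1-\varepsilon}$, without rotations, when $d$ is part of the input. Sharma [14] also treats the *multiple-choice* problem, in which one item from each of several given *itemsets* must be packed, and gives a $(1-\varepsilon)3^{-d}$-approximation for geometric knapsack.

### 1.2 Rounding to a Fixed Set of Lengths

Harmonic algorithms round sides up to lengths that do not depend on the input. Bansal and Khan [3] showed that rounding of this kind has a price in two dimensions. In high dimension the price is about $(3/2)^d$, even with rotations.

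To see this, fix a finite set of lengths containing $1$, and let $3$ divide $d$. Choose $q\in(0.4,0.5)$ such that neither $q$ nor $1-q$ is in the set. Consider an item with $d/3$ sides of length $q$ and $2d/3$ sides of length $1-q$. For each set of $d/3$ coordinates, place one copy that occupies $(1-q,1)$ in those coordinates and $(0,1-q)$ in the others. These $\binom d{d/3}$ copies are disjoint.

After rounding up, the open interval occupied by a short side contains $q$ or $1-q$, and that of a long side contains both. So a rounded copy contains at least a $2^{-d/3}$ fraction of $\{q,1-q\}^d$, and a bin holds at most $2^{d/3}$ rounded copies. The loss is at least $\binom d{d/3}2^{-d/3}\ge(3/2)^d/(d+1)$.

### 1.3 Our Contributions

In Section 4, we give an algorithm for $d$BP with rotations whose AAR is

$$(3/2)^{d/2+o(d)}=(1.2247\ldots+o(1))^d$$

(Theorem 9). It improves the ratio of [14] from about $2^{0.758d}$ to about $2^{0.293d}$, and it is exponentially below the barrier of Section 1.2. The guarantee holds for all instances, and it extends to the multiple-choice problem (Theorem 10).

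The main work is a structural theorem, proved in Appendix A. It says that one bin can hold nearly as many rotated items as weighting functions predict, up to a factor $(3/2)^{d/2+o(d)}$. The packings come from codes. We adapt a block construction of Gargano, Körner and Vaccaro [10] from zero-error information theory (see also Simonyi [15]).

In Appendix B, we obtain the same factor as an absolute approximation ratio, and for geometric knapsack with rotations.

We do not obtain a subexponential ratio. In Appendix C, we show that the optimum can exceed the weighting-function bound by a factor $\Omega(1.014^d)$, so a subexponential ratio would need a different lower bound. Our algorithms require cubical bins and all orientations. They give no improvement for small $d$, and their additive terms and running times depend heavily on $d$.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. Logarithms are binary, except for $\ln$. The sides of an item $i$ are $\ell_1(i),\dots,\ell_d(i)$. A placed item is a product of open intervals. Running times count arithmetic operations.

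A *population* $P$ is a nonempty finite list of items, each with a positive *mass* $w(i)$. Its total mass is $w(P)$. A *subpopulation* is obtained by lowering masses and discarding members of mass zero. An ordinary instance is a population with unit masses.

Let $N(P)$ be the largest number of cuboids that fit in one bin, each a rotated copy of a member of $P$. A member may be used any number of times.

## 3 Important Ideas from Earlier Work

### 3.1 Weighting Functions

A function $g:[0,1]\to[0,1]$ is a *weighting function* if $\sum_j y_j\le1$ implies $\sum_j g(y_j)\le1$ for every finite sequence of numbers $y_j$. The identity is one, and so is any convex combination of weighting functions. Define

$$D(P)=\sup_g\sum_{i\in P}w(i)\prod_{j=1}^d g(\ell_j(i)),\qquad \nu(P)=\frac{w(P)}{D(P)},$$

where $g$ ranges over weighting functions. We may take $g$ to be nondecreasing, because $y\mapsto\sup_{y'\le y}g(y')$ is again a weighting function. Passing to a subpopulation cannot increase $D$ or $N$. If all sides are at least $\eta$, the identity gives

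$$w(P)\le\eta^{-d}D(P).\tag{1}$$

**Theorem 1** (Fekete and Schepers [8]; see [14, Theorem 1]). *If the items of $J$ fit in one bin and $g$ is a weighting function, then $\sum_{i\in J}\prod_j g(\ell_j(i))\le1$.*

The product does not depend on the orientation of an item. Hence $D(I)\le\operatorname{opt}(I)$ also holds with rotations.

### 3.2 Packing Small Items

We use harmonic packing only for items that are small in every direction.

**Theorem 2** (special case of [14, Theorem 3]). *Let $1/\varepsilon\ge3$ be an integer. Any $n$ cuboids of dimension $t\geq1$, with sides at most $\varepsilon$ and total volume $V$, can be packed into fewer than $1+(1-2\varepsilon)^{-t}V$ unit cubes in $O(nt\log n)$ time.*

### 3.3 Rows and Words

A *row* is a list $I_1,\dots,I_k$ of disjoint open subintervals of $[0,1]$, ordered from left to right. A word $v\in[k]^h$ selects the cuboid $\prod_j I_{v_j}$. The next lemma is the familiar antichain argument from the study of Sperner capacity [10]. What matters for us is that the two rows may differ.

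**Lemma 3.** *Let $(I_u)$ and $(I'_u)$ be rows of $k$ intervals. Let $v\ne v'$ be words in which each letter occurs equally often. Then $\prod_jI_{v_j}$ and $\prod_jI'_{v'_j}$ are disjoint.*

*Proof.* For some $u$, the sets $\{j:v_j\le u\}$ and $\{j:v'_j\le u\}$ differ. They have equal size, so neither contains the other. By symmetry, assume that $I_u$ ends no later than $I'_u$. Take $j$ with $v_j\le u<v'_j$. Then $I_{v_j}$ lies to the left of $I'_{v'_j}$. ∎

## 4 Algorithm for $d$BP with Rotations ($\mathtt{QRP}_\varepsilon$)

We call our algorithm *Quantile Round-and-Pack*. It takes a parameter $\varepsilon$ such that $1/\varepsilon\ge4$ is an integer. Set

$$\eta=\varepsilon^2,\qquad \kappa=\lceil d\eta^{-d}\rceil,\qquad Q=(\kappa+2)^d.$$

Throughout, $d$ is sufficiently large in terms of $\varepsilon$.

**Algorithm** $\mathtt{QRP}_\varepsilon(I)$.

1. Replace each item by a *container*, all of whose sides are at least $\eta$, with a suitable mass.
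2. Round the sides of the containers up to a grid of quantiles.
3. Solve the configuration linear program for the resulting constant number of types.
4. Open the bins that it prescribes, and fill their containers with items.

### 4.1 Structural Theorem

The analysis rests on the following theorem, which we prove in Appendix A.

**Theorem 4** (Structural theorem). *Let $\eta\in(0,1)$ and $\varepsilon\in(0,1/2]$. For all sufficiently large $d$, every population $P$ of $d$-dimensional items with sides at least $\eta$ satisfies*

$$N(P)\ge\nu(P)/\rho,\qquad\text{where }\rho=(3/2)^{d/2}\,2^{5\varepsilon d}.$$

*Proof outline.* We first arrange that each item has a bounded number of distinct side lengths. We then fill the coordinates of the bin in $T$ stages, with $b\approx d/T$ coordinates each.

In each stage, convex duality tells us which combinations of sides to lay end to end. If these combinations fitted for every item, Lemma 3 would give about $\nu^{1/T}$ disjoint slots. But a combination can be slightly too long for every single item and still be allowed by the weighting functions, because a side of one item may fit next to sides of another.

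We therefore sort the items into groups, so that such a combination separates items from different groups. Items in the same group are separated in a second way, which works for all of them. A code provides both kinds of separation in the same coordinates, and it needs only about $(3/2)^b$ groups.

Later stages work within one group, so after $j$ stages $\nu$ may have dropped by a factor $(3/2)^{jb}$. The next stage loses only the $T$-th root of this factor. These losses multiply to about $(3/2)^{d/2}$.

### 4.2 Subroutines

#### 4.2.1 Containers

Call a side *thin* if it is shorter than $\eta$. The container of an item $i$ is obtained by replacing each thin side by $\varepsilon$. Its mass $w(i)$ is the product of $\ell_j(i)/\varepsilon$ over the thin sides, which is $1$ if there are none. Let $\widehat I$ be the population of containers.

**Lemma 5.** $D(\widehat I)\le(1+\varepsilon)^dD(I)$.

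*Proof.* Given a weighting function $g$, let $\widehat g(y)=g(\varepsilon)y/\varepsilon$ for $y<\eta$, and $\widehat g(y)=g(y)$ otherwise. Consider numbers with sum at most $1$, of which the thin ones sum to $\sigma$. We can replace the thin ones by $\lfloor\sigma/\varepsilon\rfloor$ copies of $\varepsilon$ without increasing the sum. So the values of $\widehat g$ sum to at most $1+g(\varepsilon)\le1+\varepsilon$, and $\widehat g/(1+\varepsilon)$ is a weighting function. Finally, $\prod_j\widehat g(\ell_j(i))$ equals $w(i)$ times the product of $g$ over the sides of the container. ∎

#### 4.2.2 Rounding

We use a weighted form of linear grouping [9]. Let $P$ be a population with sides at least $\eta$, and give each side the mass of its item. Scan all sides in increasing order. Whenever the mass scanned since the last selection exceeds $d\,w(P)/\kappa$, select the current length. The selected lengths, together with $\varepsilon$ and $1$, form the *grid*, which has at most $\kappa+1$ points. Let $\widetilde P$ be obtained by rounding every side up to the grid.

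**Lemma 6.** $D(\widetilde P)\le2D(P)$.

*Proof.* Let $g$ be a nondecreasing weighting function. If the sides $\ell_j$ of an item are rounded to $\widetilde\ell_j$, then $\prod_jg(\ell_j)$ grows by at most $\sum_j(g(\widetilde\ell_j)-g(\ell_j))$. The points of the grid divide $(0,1)$ into open cells. The sides in any one cell have mass at most $d\,w(P)/\kappa$, and the increments of $g$ over all cells sum to at most $1$. So the total growth is at most $d\,w(P)/\kappa$, which is at most $D(P)$ by (1). ∎

#### 4.2.3 The Configuration LP

The *type* of an item consists of its number of thin sides and the multiset of its other sides after rounding. There are at most $Q$ types, and each determines a rounded container. Let $w_\tau$ be the total mass of type $\tau$.

A *configuration* $c$ is a multiset of rounded containers that fits in a bin, with $c_\tau$ containers of type $\tau$. It has at most $\eta^{-d}$ members. To list all configurations, we try all orientations and, for every pair of containers, every coordinate and direction that could separate them. This takes time depending only on $d$ and $\varepsilon$. The linear program is

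$$\min\sum_cy_c\qquad\text{subject to}\qquad\sum_cc_\tau y_c\ge w_\tau\ \text{ for all }\tau,\qquad y\ge0.\tag{2}$$

Let $\rho'=2\bigl(1+\rho\,d\ln(1/\eta)\bigr)$.

**Lemma 7.** *The value of (2) is at most $\rho'D(\widehat I)$.*

*Proof.* Let $\widetilde D$ be the value of $D$ for the rounded containers. We cover the mass greedily. While the uncovered mass $w$ exceeds $\widetilde D$, apply Theorem 4 to the uncovered subpopulation. This gives a configuration with at least $w/(\rho\widetilde D)$ containers, all of uncovered types. Raise its variable until some type is covered or $w$ reaches $\widetilde D$.

In this process $\ln w$ falls at rate at least $1/(\rho\widetilde D)$. By (1), the cost is at most $\rho\widetilde D\,d\ln(1/\eta)$. The remaining mass is covered by single containers at cost at most $\widetilde D$. Now apply Lemma 6. ∎

**Lemma 8.** *Given a feasible solution $y$ of (2) with $z$ nonzero entries, we can pack $I$ into at most $(1-2\varepsilon)^{-d}\sum_cy_c+z+Q$ bins.*

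*Proof.* Consider a type $\tau$ with $t\geq1$ thin sides. Scaled by $1/\varepsilon$, the thin sides of its items form $t$-dimensional cuboids with sides at most $\varepsilon$ and total volume $w_\tau$. By Theorem 2, these items fit in at most $1+(1-2\varepsilon)^{-d}w_\tau$ containers. The same bound is trivial for $t=0$. Open $\lceil(1-2\varepsilon)^{-d}y_c\rceil$ bins of each configuration $c$, and one more bin for each type. ∎

### 4.3 Correctness and Running Time of $\mathtt{QRP}_\varepsilon$

**Theorem 9.** *For all $d\ge d_0(\varepsilon)$, the algorithm $\mathtt{QRP}_\varepsilon$ packs any set $I$ of $n$ items into at most*

$$\Bigl(\frac{1+\varepsilon}{1-2\varepsilon}\Bigr)^d\rho'\,D(I)+2Q\ \le\ (3/2)^{d/2}\,2^{O(\varepsilon d)}\operatorname{opt}(I)+2Q$$

*bins, where the constant in $O(\varepsilon d)$ is absolute. It runs in $O(n\log n)$ time for fixed $d$ and $\varepsilon$. Consequently, $d$BP with rotations admits AAR $(3/2)^{d/2+o(d)}$.*

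*Proof.* An optimal extreme point of (2) has at most $Q$ nonzero entries. The bound follows from Lemmas 5, 7 and 8 and Theorem 1. The linear program has constant size, and the remaining work consists of sorting and Theorem 2. For the last claim, let $\varepsilon$ tend to $0$ slowly enough as $d$ grows. ∎

### 4.4 Multiple-Choice Packing

**Theorem 10.** *The bound $(3/2)^{d/2}2^{O(\varepsilon d)}\operatorname{opt}+2Q$ can also be achieved in polynomial time when one item must be chosen from each of $n$ itemsets, and every item may be rotated.*

*Proof.* Try every grid of at most $\kappa+1$ points that consists of $\varepsilon$, $1$ and input lengths. For each grid, extend (2) by variables $z_i\ge0$ that sum to $1$ over each itemset, and replace $w_\tau$ by the sum of $w(i)z_i$ over the items of type $\tau$. One of these grids is the grid of an optimal choice of items. For that grid, Lemmas 5 and 7 bound the value by $(1+\varepsilon)^d\rho'\operatorname{opt}$.

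An extreme point has at most $n+Q$ nonzero variables. So the number of fractionally chosen itemsets plus the number of nonzero $y_c$ is at most $Q$. Give each such itemset its own bin, and apply Lemma 8 to the rest. Return the best packing found. ∎

## Appendix A. Details of the Structural Theorem

### A.1 Preliminaries

Choose an integer $m\geq2$ with $(\varepsilon\eta)^{2/m}\ge2^{-\varepsilon}$. A *chain* is a nonempty multiset of at most $1/\eta$ indices from $[m]$. Its members are its *pieces*, and sums over a chain count repetitions. Let $F$ be $m+1$ times the number of chains, and set

$$T=\lceil F/\varepsilon\rceil,\qquad s=\lfloor d/(mT)\rfloor,\qquad b=ms,\qquad\theta=2^{-b}.$$

Then $m$, $F$ and $T$ depend only on $\eta$ and $\varepsilon$. Also $bT\le d$, and $b\to\infty$ as $d\to\infty$. In this appendix, constants in $O(\cdot)$ depend only on $\eta$ and $\varepsilon$.

A *profile* is a vector $x\in[\eta,1]^m$. Its *$j$-box* is the $jb$-dimensional cuboid that has each $x_r$ as a side $js$ times. For a population $S$ of profiles, let $N_j(S)$ be the value of $N$ for their $j$-boxes, with $N_0(S)=1$. The quantities $D(S)$ and $\nu(S)$ always refer to the $T$-boxes. Thus

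$$D(S)=\sup_g\sum_{x\in S}w(x)\prod_{r=1}^mg(x_r)^{sT}.$$

**Lemma 11.** *There is a population $S$ of profiles with $N(P)\ge N_T(S)$ and $\nu(S)\ge2^{-3\varepsilon d}\nu(P)$.*

*Proof.* Sort the sides of an item as $\ell_1\ge\dots\ge\ell_d$. Give it the profile $x_r=\ell_{(r-1)sT+1}$, with the same mass. Its $bT$ largest sides fit within the $T$-box of $x$, and its other sides can be put in the remaining coordinates. So $N(P)\ge N_T(S)$.

Let $g$ be a nondecreasing weighting function, and let $g'(y)=(1-\varepsilon)g(y)+\varepsilon y$. We have $g\le g'/(1-\varepsilon)$, and $g'\ge\varepsilon\eta$ on $[\eta,1]$. Also $x_{r+1}\le\ell_j$ for $j\le rsT$, and $d-(m-1)sT\le2d/m$ for large $d$. Therefore

$$\prod_{r=1}^mg(x_r)^{sT}\le\prod_{j=1}^{(m-1)sT}g(\ell_j)\le(1-\varepsilon)^{-d}(\varepsilon\eta)^{-2d/m}\prod_{j=1}^dg'(\ell_j).$$

The factor in front is at most $2^{3\varepsilon d}$. ∎

### A.2 Settled Populations

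For a chain $C$, write $x(C)=\sum_{r\in C}x_r$. For $r\in C$, imagine one piece $r$ placed against the left wall of $[0,1]$ and the other pieces pushed against the right wall. The *clash interval*

$$J_{C,r}(x)=\bigl(x_r-(x(C)-1),\ x_r\bigr)$$

runs from the start of those other pieces to the end of piece $r$. It is empty if $x(C)\le1$.

**Definition.** Let $S$ be a population of profiles.

- A chain $C$ is *blocked* if $\sum_{r\in C}\min_{x\in S}x_r>1$.
- A pair $(C,r)$ is *pinned* if the intervals $J_{C,r}(x)$, $x\in S$, have a common point.
- A pair $(C,r)$ is *spread* if, for every real $t$, the profiles with $t\in J_{C,r}(x)$ have mass at most $\theta w(S)$.
- $S$ is *settled* if every unblocked chain $C$ has a piece $r$ such that $(C,r)$ is spread.

Blocked chains and pinned pairs remain so in subpopulations. There are at most $F$ chains and pairs in total.

**Lemma 12.** *If $S$ is not settled, it has a subpopulation of mass at least $\theta w(S)$ in which a new chain is blocked or a new pair is pinned.*

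*Proof.* Take an unblocked chain $C$ with no spread pair, and let $k$ be its number of pieces. If some $(C,r)$ is not pinned, keep the profiles whose clash intervals contain a point witnessing that $(C,r)$ is not spread.

Otherwise, choose a common point $t_r$ for each $r\in C$. Write

$$\tau=1-\sum_{r\in C}t_r,\qquad e_r(x)=x_r-t_r,\qquad f(x)=x(C)-1.$$

Then $0<e_r(x)<f(x)$ and $\sum_{r\in C}e_r(x)=\tau+f(x)$. We have $\tau>0$, since otherwise $C$ would be blocked. Also $\tau+f(x)<kf(x)$, so $f(x)>\tau/k$.

Round $\min(e_r(x),2\tau)$ down to a multiple $\widehat e_r(x)$ of $\tau/k^2$. Then $\sum_{r\in C}\widehat e_r(x)>\tau$. Indeed, either some term equals $2\tau$, or the rounding loses less than $\tau/k$ in total.

The vector $\widehat e(x)$ takes at most $(2k^2+1)^k\le1/\theta$ values. Keep the profiles with the value of largest mass. They satisfy $x_r\ge t_r+\widehat e_r$ for all $r\in C$, so $C$ is now blocked. ∎

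### A.3 Choosing the Chains

The next lemma is an instance of the duality between entropy and antiblocking sets [6]. Let $\chi_C(r)$ be the multiplicity of $r$ in $C$.

**Lemma 13.** *For every $S$ there are a probability distribution $\mu$ on the unblocked chains and numbers $p_1,\dots,p_m\in(0,1]$ such that:*

1. *$\sum_{r\in C}p_r=1$ whenever $\mu_C>0$;*
2. *$p_r\sum_C\mu_C\chi_C(r)=1/m$ for every $r$;*
3. *$\nu(S)^{1/T}\le2^{bR}$, where $R=\sum_C\mu_C\sum_{r\in C}p_r\log(1/p_r)$.*

*Proof.* Choose $\mu$ to maximize $\sum_r\log\bar\chi_r$, where $\bar\chi=\sum_C\mu_C\chi_C$. Chains with one piece are unblocked, so every $\bar\chi_r$ is positive. Set $p_r=1/(m\bar\chi_r)$, which gives (2).

The derivative of the objective towards any unblocked $\chi_C$ is nonpositive. This says that $\sum_{r\in C}p_r\le1$. The $\mu$-average of these sums is $1$, which gives (1).

Let $g(y)=\max\{p_r:\min_{x\in S}x_r\le y\}$, with $g(y)=0$ if no index qualifies. Given numbers with sum at most $1$, the indices attaining their nonzero values of $g$ form an unblocked chain, or there are none. So $g$ is a weighting function. Since $g(x_r)\ge p_r$, we get $D(S)\ge w(S)\prod_rp_r^{sT}$. By (2), $R=\frac1m\sum_r\log(1/p_r)$, and (3) follows. ∎

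### A.4 Laying Out One Chain

Fix a chain $C$ with $k\ge2$ pieces and an index $r\in C$. Number the pieces $1,\dots,k$ so that piece $1$ is an occurrence of $r$. Call piece $1$ the *head* and the other pieces the *tail*. Let $a(x)=1-x(C)+x_r$, so that $J_{C,r}(x)=(a(x),x_r)$.

Let $U$ be either the head or the tail. A profile $x$ is *$U$-good* if $a(x)\ge0$ and the pieces in $U$ have total length at most $1/2$.

We use $2k$ letters $(u,\sigma)$, where $u\in[k]$ and $\sigma\in\{+,-\}$. A $U$-good profile $x$ assigns an interval to each letter:

- The letter $(1,+)$ gets $(0,x_r)$.
- The letters $(2,+),\dots,(k,+)$ get consecutive intervals, with the lengths of their pieces, from $a(x)$ to $1$.
- The letter $(u,-)$ gets the mirror image of the interval of $(u,+)$ about $1/2$.

A word $v$ in these letters then gives a cuboid $\operatorname{box}(x,v)$. Define two maps on letters, and apply them to words letter by letter:

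$$A(u,\sigma)=\sigma,\qquad B(u,\sigma)=\begin{cases}*&\text{if }u\in U,\\ \sigma&\text{otherwise.}\end{cases}$$

**Lemma 14.** *Let $x,x'$ be $U$-good, and let $v\ne v'$ be words with the same letter counts. Then $\operatorname{box}(x,v)$ and $\operatorname{box}(x',v')$ are disjoint in each of these cases:*

(a) *$B(v)=B(v')$;*

(b) *$A(v)=A(v')$ and $x_r\le a(x')$.*

*Proof.* (a) Split the coordinates into three classes according to $B(v)$. On some class the two words differ, and there they have the same letter counts. The letters of each class form a row, in the same order for $x$ and $x'$. For the class $*$, this holds because one copy of $U$ lies in $[0,1/2]$ and the other in $[1/2,1]$. Apply Lemma 3.

(b) Split the coordinates according to $A(v)$. By reflection, assume that the words differ on the class $+$. Suppose that the letter $(1,+)$ occupies different sets of coordinates in the two words. These sets have equal size, so in some coordinate $v$ has $(1,+)$ and $v'$ has a letter of the tail. The two intervals lie in $(0,x_r)$ and $(a(x'),1)$, and are disjoint. Otherwise the words differ on the coordinates holding $(2,+),\dots,(k,+)$. These letters form a row, and Lemma 3 applies. ∎

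### A.5 The Code

We now construct words that allow both cases of Lemma 14 to be used. The idea, from [10], is to link consecutive blocks so that the first block in which two words differ serves one purpose and the last serves another.

**Lemma 15.** *Let $(\pi_1,\dots,\pi_k)$ be a probability vector with entropy $H$, and let $\mu\in[0,1]$. There are disjoint sets $V_1,\dots,V_G$ of $Z$ words each, with the following properties.*

1. *All words consist of the same number of blocks, and all blocks have the same letter counts. Each word uses piece $u$ at most $\mu\pi_ub$ times.*
2. *Any two distinct words have a block in which they differ but have the same image under $A$.*
3. *Any two distinct words of the same $V_y$ have a block in which they differ but have the same image under $B$.*
4. *$GZ\ge2^{\mu bH-O(\sqrt b\log b)}$ and $G\le(3/2)^{\mu b}\,2^{O(\sqrt b\log b)}$.*

*Proof.* Let $h=\lceil\sqrt b\rceil$ and $K=\lfloor\mu b/(2h)\rfloor$. If $K=0$, use only the empty word.

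Otherwise, let $c_u=\lfloor\pi_uh\rfloor$ and $\ell=2\sum_uc_u\le2h$. A *block* is a word of length $\ell$ that contains each letter $(u,\sigma)$ exactly $c_u$ times. Let $\mathcal A$ and $\mathcal B$ be the sets of images of blocks under $A$ and $B$. Then

$$|\mathcal A|=\binom\ell{\ell/2}\ge\frac{2^\ell}{\ell+1},\qquad|\mathcal B|\le3^\ell.$$

So for $q=\lceil(\ell+1)(3/2)^\ell\rceil$ there is an injection $(\varphi,\psi):\mathcal B\to\mathcal A\times[q]$. By Stirling's formula, each element of $\mathcal A$ is the image of exactly

$$X_0=\Bigl(\frac{(\ell/2)!}{\prod_uc_u!}\Bigr)^2=2^{2hH-O(\log b)}$$

blocks.

Fix an element of $\mathcal A$. Consider all sequences of blocks $v_1\cdots v_K$ such that $A(v_1)$ is this element and

$$A(v_{t+1})=\varphi(B(v_t))\qquad\text{for }1\le t<K.$$

There are $X=X_0^K$ such words, and they satisfy (1). In the first block where two of them differ, their images under $A$ agree. This gives (2).

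Divide the words into classes according to

$$\bigl(\psi(B(v_1)),\ \dots,\ \psi(B(v_{K-1})),\ B(v_K)\bigr).$$

Let $t$ be the last block in which two words $v,v'$ of one class differ. If $t=K$, then $B(v_t)=B(v'_t)$ by definition. If $t<K$, then $v_{t+1}=v'_{t+1}$, so $\varphi(B(v_t))=\varphi(B(v'_t))$. The values of $\psi$ also agree, so again $B(v_t)=B(v'_t)$. Thus (3) holds within each class.

There are at most $G_0=q^{K-1}3^\ell$ classes. Cut each class into sets of size $Z=\lceil X/(2G_0)\rceil$, and discard the remainders. Fewer than $X/2$ words are discarded. So $GZ\ge X/2$ and $G\le2G_0$. Since $\mu b-2h\le2hK\le\mu b$ and $K\le\sqrt b$, this gives (4). ∎

### A.6 One Stage

**Lemma 16.** *There is $E=O(\sqrt b\log b)$ with the following property. If $S$ is settled and $j\ge1$, then $S$ has a subpopulation $S'$ such that*

$$\nu(S')\ge(3/2)^{-b}\,2^{-E}\,\nu(S)\qquad\text{and}\qquad N_j(S)\ge2^{-E}\,\nu(S)^{1/T}\,N_{j-1}(S').$$

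*Proof.* Take $\mu$ and $p$ from Lemma 13. Let $C_1,\dots,C_c$ be the chains with positive probability and at least two pieces. Then $c=O(1)$, and the other chains contribute nothing to $R$. For each $C_e$, take as its head a piece $r_e$ such that $(C_e,r_e)$ is spread. Write $a_e(x)$ for the start of its tail.

*Making the profiles good.* Discard each profile for which some $J_{C_e,r_e}(x)$ contains $0$ or $1/2$. This loses mass at most $2c\theta w(S)$. For a remaining profile and any $e$, we have $a_e(x)\ge0$, and the head or the tail has length at most $1/2$. So we can choose $U_1,\dots,U_c$ and a subpopulation $S_\emptyset$ of mass at least $2^{-c}(1-2c\theta)w(S)$ whose profiles are $U_e$-good for all $e$.

*The codes.* Apply Lemma 15 to each $C_e$, with $\mu=\mu_{C_e}$ and with the numbers $p_r$ of its pieces as the probability vector. We obtain sets $V^e_1,\dots,V^e_{G_e}$ of $Z_e$ words each. Let $Y=\prod_eG_e$ and $Z=\prod_eZ_e$. By Lemmas 13 and 15,

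$$YZ\ge\nu(S)^{1/T}\,2^{-O(\sqrt b\log b)},\qquad Y\le(3/2)^b\,2^{O(\sqrt b\log b)}.\tag{3}$$

*The groups.* We define subpopulations $S_{y_1\dots y_e}$ recursively, for $y_e\in[G_e]$. Sort $S_{y_1\dots y_{e-1}}$ by $x_{r_e}$, and cut it into $G_e$ consecutive parts of equal mass. The mass of a profile may be shared between consecutive parts.

For each part after the first, let $t$ be the largest value of $x_{r_e}$ in the preceding part, and discard the profiles with $a_e(x)<t$. They satisfy $a_e(x)<t\le x_{r_e}$, so their clash intervals contain a common point just below $t$. Hence each part loses mass at most $\theta w(S)$. The resulting parts are the $S_{y_1\dots y_e}$, and

$$x_{r_e}\le a_e(x')\qquad\text{whenever }x\in S_{y_1\dots y_{e-1}y_e},\quad x'\in S_{y_1\dots y_{e-1}y'_e},\quad y_e<y'_e.\tag{4}$$

By (3), $\theta Y\to0$ as $d\to\infty$. So each of the $Y$ final groups $S_y$ satisfies

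$$w(S_y)\ge\frac{w(S_\emptyset)}Y-c\theta w(S)\ge\frac{2^{-c-1}w(S)}Y.$$

Since $D(S_y)\le D(S)$, we get $\nu(S_y)\ge2^{-c-1}\nu(S)/Y$.

*The packing.* For each $y=(y_1,\dots,y_c)$, fix a packing of $N_{j-1}(S_y)$ boxes in $(j-1)b$ coordinates. For each of the $Z$ tuples $v=(v^1,\dots,v^c)$ with $v^e\in V^e_{y_e}$, take a copy of that packing. Extend every box in the copy by the cuboids $\operatorname{box}(x,v^1),\dots,\operatorname{box}(x,v^c)$ in new coordinates, where $x\in S_y$ is its profile.

The number of times these cuboids use an index $r$ is the same for all boxes. By Lemma 13(2), it is at most $\sum_C\mu_C\chi_C(r)p_rb=s$. Add further coordinates, each holding one side placed against the left wall, until each index is used $s$ times. Every box is now a $j$-box.

We check that these boxes are disjoint. Two boxes with the same tuple $v$ have the same $y$, so they are disjoint in the old coordinates. For boxes with tuples $v\ne v'$, let $e$ be the first position in which the tuples differ. Their groups agree in all earlier positions.

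- If $y_e=y'_e$, the boxes are disjoint by Lemma 15(3) and Lemma 14(a).
- Otherwise, assume $y_e<y'_e$. The boxes are disjoint by Lemma 15(2), inequality (4) and Lemma 14(b).

Thus $N_j(S)\ge YZ\min_yN_{j-1}(S_y)$. Let $S'$ be a group attaining the minimum, and apply (3). ∎

### A.7 Proof of Theorem 4

Let $S$ be given by Lemma 11, and put $\Gamma=(3/2)^b2^E$. We perform $T$ stages, numbered $i=0,\dots,T-1$. In stage $i$, we apply Lemma 12 to the current population until it is settled, and call the result $S_i$. We then apply Lemma 16 to $S_i$ with $j=T-i$, and continue with the subpopulation it gives.

Lemma 12 is used at most $F$ times over all stages, because blocked chains and pinned pairs stay so. Each use multiplies $\nu$ by at least $\theta$. Hence $\nu(S_i)\ge\theta^F\,\Gamma^{-i}\,\nu(S)$, and

$$N_T(S)\ \ge\ \prod_{i=0}^{T-1}2^{-E}\bigl(\theta^F\,\Gamma^{-i}\,\nu(S)\bigr)^{1/T}\ =\ 2^{-TE}\,\theta^F\,\Gamma^{-(T-1)/2}\,\nu(S).$$

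Since $bT\le d$ and $F\le\varepsilon T$, we have $\theta^F\ge2^{-\varepsilon d}$ and $\Gamma^{(T-1)/2}\le(3/2)^{d/2}2^{TE}$. For large $d$ we also have $2TE\le\varepsilon d$. Together with Lemma 11, this gives

$$N(P)\ge(3/2)^{-d/2}\,2^{-5\varepsilon d}\,\nu(P).\qquad∎$$

## Appendix B. Absolute Ratio and Geometric Knapsack

In geometric knapsack, items have nonnegative profits, and we seek a most profitable set that fits in one bin.

**Theorem 17.** *With rotations, both $d$BP and $d$-dimensional geometric knapsack can be approximated in polynomial time within an absolute factor $(3/2)^{d/2+o(d)}$.*

*Proof.* We use the notation of Section 4. Let $M=3Q$. Call an item *flat* if its shortest side $h(i)$ is at most $\varepsilon/M$. A bin holds at most $(M/\varepsilon)^d$ items that are not flat.

*Flat items.* We pack flat items in layers of height $1/M$, with the shortest side vertical. For a set $J$ of flat items, form containers from the other $d-1$ sides, and multiply each mass by $Mh(i)$. Call this population $\widehat J$. Given $g$, take $\widehat g$ as in Lemma 5. The weighting function $y\mapsto\frac{1-\varepsilon}{1+\varepsilon}\widehat g(y)+\varepsilon y$ shows that

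$$D(\widehat J)\le M\beta\,D(J),\qquad\text{where }\beta=\frac1\varepsilon\Bigl(\frac{1+\varepsilon}{1-\varepsilon}\Bigr)^d.$$

Lemmas 6 and 7 apply in dimension $d-1$, so (2) has value at most $M\beta\rho'D(J)$. Lemma 8 also applies, with layers in place of bins, if we treat $Mh(i)\le\varepsilon$ as one more scaled thin side. A bin holds $M$ layers. So $J$ is packed into at most $\sigma D(J)+2$ bins, where

$$\sigma=(1-2\varepsilon)^{-d}\beta\rho'=(3/2)^{d/2}\,2^{O(\varepsilon d)}.$$

*Bin packing.* Pack the flat items in this way. If there are at most $Q(M/\varepsilon)^d$ other items, pack them optimally by exhaustive search. Otherwise $\operatorname{opt}(I)\ge Q$, and we apply Theorem 9 to them, with an additive term of at most $2\operatorname{opt}(I)$.

*Knapsack.* The best solution without flat items can be found by exhaustive search. For the flat items, try all grids as in Theorem 10. Introduce variables $z_i\in[0,1]$, and replace $w_\tau$ in (2) by the sum of $w(i)z_i$ over the items of type $\tau$. Maximize the fractional profit subject to these constraints and $\sum_cy_c\le M\beta\rho'$. For some grid, the flat items of an optimal solution are feasible, since their value of $D$ is at most $1$.

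At an extreme point, the number of fractional $z_i$ plus the number of nonzero $y_c$ is at most $Q+1$. Give each fractional item its own layer, and pack the items with $z_i=1$ by Lemma 8. This uses at most $M\sigma+2Q+1$ layers, and hence at most $\sigma+2$ bins. Keep the most profitable bin. The better of the two solutions has at least a $1/(\sigma+3)$ fraction of the optimal profit.

Finally, let $\varepsilon\to0$ slowly as $d$ grows. ∎

## Appendix C. Limits of Weighting Functions

Theorem 9 bounds the gap between $\operatorname{opt}(I)$ and $D(I)$ from above. We now show that this gap is exponential in the worst case.

**Theorem 18.** *For every $d$ divisible by $3$, there are instances $I$ with $D(I)$ arbitrarily large and $\operatorname{opt}(I)\ge\frac19\,1.014^d\,D(I)$.*

*Proof.* Let $t=d/3$, $Y=\lceil(9/4)^t\rceil$ and $\sigma=1/(100Y)$. Set

$$\alpha_y=0.7+y\sigma,\qquad\beta_y=0.3-y\sigma+\sigma/2.$$

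For $y\in[Y]$, an item of kind $y$ has $2t$ long sides $\alpha_y$ and $t$ short sides $\beta_y$. The instance has $L$ items of each kind.

Let $g$ be a nondecreasing weighting function. Since $\alpha_y+\beta_{y+1}<1$, we have $g(\alpha_y)^2g(\beta_{y+1})\le4/27$. Hence

$$g(\alpha_y)^{2t}g(\beta_y)^t\le(4/27)^t+g(\beta_y)^t-g(\beta_{y+1})^t.$$

Summing over $y$ and using $g(\beta_1)\le1/3$, we get $D(I)\le L\bigl(Y(4/27)^t+3^{-t}\bigr)\le3L\cdot3^{-t}$.

Now consider one bin. Call a short side *central* if its interval contains $1/2$. We bound the number of items by choosing a random point with independent coordinates, which lies in at most one item.

First, choose each coordinate from $\{1/4,1/2,3/4\}$ with probabilities $0.3,0.4,0.3$. A long side is hit with probability at least $0.7$, a central short side at least $0.4$, and any other short side at least $0.3$. So at most

$$\bigl(0.49\cdot0.3\cdot(4/3)^{1/5}\bigr)^{-t}\le6.43^t$$

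items have $t/5$ or more central sides.

Next, fix $y$ and let $q=\beta_y-\sigma/4$, so that $1-\alpha_y<q<\beta_y$. Choose each coordinate from $\{q,1/2,1-q\}$ with probabilities $0.4,0.2,0.4$. For an item of kind $y$, a long side is always hit. A central short side is hit with probability at least $0.2$, and any other short side at least $0.4$. So at most $(2.5\cdot2^{1/5})^t\le2.872^t$ items of kind $y$ have fewer than $t/5$ central sides.

A bin therefore holds at most $6.43^t+Y\cdot2.872^t\le3\cdot6.47^t$ items. It follows that

$$\frac{\operatorname{opt}(I)}{D(I)}\ge\frac{LY}{3\cdot6.47^t}\cdot\frac{3^t}{3L}\ge\frac19\Bigl(\frac{6.75}{6.47}\Bigr)^t\ge\frac19\,1.014^d.\qquad∎$$

Using a different weighting function in each coordinate, and charging each item for its cheapest orientation, does not help. By the inequality of arithmetic and geometric means, that bound is at most the one given by the average of the $d$ functions.
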